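\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\renewcommand{\div}{\operatorname{div}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\R}{\mathbb R}
\newcommand{\ve}{\varepsilon}
\newcommand{\na}{\nabla}
\newcommand{\M}{\mathbb M}
\newcommand{\Q}{\mathbb Q}
\newcommand{\fa}{\mathfrak a}
\newcommand{\cN}{\mathcal N_0}
\newcommand{\cD}{\mathcal D_0}
\newcommand{\cE}{\mathcal E}
\newcommand{\cX}{\mathcal X}

\title{Global Classical Solutions to the Compressible Magnetohydrodynamic Equations in a 3D Exterior Domain with Vacuum and Small Critical Norms}
\author{Claude}
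\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove a theorem of Fujita--Kato type for the barotropic compressible magnetohydrodynamic system outside an obstacle in $\R^3$, with slip and perfectly conducting boundary conditions. Regular data generate a global classical solution if the velocity and the magnetic field are small in a norm of type $\dot B^{1/2}_{2,\infty}$ and the density satisfies a critical smallness condition at large scales. The threshold depends on the data only through an upper bound for the density. The energy and the $H^1$ norm may both be arbitrarily large, and vacuum is allowed in the interior and at infinity. We show that smallness in $H^{1/2}$ does not control the maximum of the density, and the proof does without such control. When the far-field density is positive and vacuum is present, the gradient of the density grows exponentially.
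\end{abstract}

\section{Introduction}

Let $\mathbb D\subset\R^3$ be a smooth, bounded, simply connected domain whose exterior $\Omega=\R^3\setminus\bar{\mathbb D}$ is connected. The density $\rho$, velocity $u$ and magnetic field $H$ of a viscous conducting barotropic gas in $\Omega$ obey the magnetohydrodynamic (MHD) system
\begin{equation}\label{mhd}
\begin{cases}
\rho_t+\div(\rho u)=0,\\
(\rho u)_t+\div(\rho u\otimes u)+\na P=\mu\Delta u+(\mu+\lambda)\na\div u+\curl H\times H,\\
H_t-\curl(u\times H)=-\nu\curl\curl H,\qquad \div H=0.
\end{cases}
\end{equation}
Here $P=a\rho^\gamma$ with $a>0$, $\gamma>1$, and $\mu,\nu>0$, $2\mu+3\lambda\ge0$. Given a constant $\rho_\infty\ge0$, we prescribe
\begin{equation}\label{ini}
(\rho,\rho u,H)|_{t=0}=(\rho_0,\rho_0u_0,H_0),\qquad (\rho,u,H)\to(\rho_\infty,0,0)\quad\text{as }|x|\to\infty,
\end{equation}
and, with $n$ the outer unit normal,
\begin{equation}\label{bc}
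u\cdot n=0,\quad \curl u\times n=0,\quad H\cdot n=0,\quad \curl H\times n=0\qquad\text{on }\partial\Omega .
\end{equation}

We recall the results closest to ours. Building on Hoff's estimates \cite{hoff}, Huang--Li--Xin \cite{hlx} constructed global classical solutions with vacuum and small energy for the Navier--Stokes system ($H=0$) in $\R^3$, and Li--Xu--Zhang \cite{lxz} did so for MHD. Cai--Li \cite{cl} and Cai--Li--L\"u \cite{cll} treated the Navier--Stokes system with slip conditions in bounded and exterior domains. For \eqref{mhd}--\eqref{bc}, Chen--Huang--Shi \cite{chs} proved global existence when the energy is below a threshold depending on $\sup\rho_0$, $\|\na u_0\|_{L^2}$ and $\|\na H_0\|_{L^2}$. For $H=0$, $\rho_\infty=0$ and $\gamma$ near $1$, Xie--Xu--Zhang \cite{xxz} allowed a large internal energy in exterior domains, the kinetic energy being small. More recently, explicit scaling-invariant conditions were found for $H=0$: by Wen \cite{wen} and H.~Xu--Zhong \cite{hxz} in $\R^3$ with $\rho_\infty=0$, and by L.~Xu--Zhong in a half-space \cite{xz1} and in $\R^3$ with $\rho_\infty>0$ \cite{xz2}. For fixed coefficients and density bounds, each of these requires at least that the product of the energy and $\|\na u_0\|_{L^2}^2$ be small.

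Smallness in a critical norm, as in Fujita--Kato \cite{fk}, is a weaker requirement. Danchin \cite{dan} proved a theorem of this kind in $\R^3$ for velocities small in $\dot B^{1/2}_{2,1}$ and densities uniformly close to a positive constant; see \cite{cd,cmz} for $L^p$ versions. For inhomogeneous \emph{incompressible} fluids, large density variations are admissible with velocities small in $\dot B^{1/2}_{2,1}$ (Zhang \cite{zh}), in $\dot H^{1/2}$ (Hao--Shao--Wei--Zhang \cite{hswz}), or in $\dot B^{1/2}_{2,\infty}$ (Abidi--Gui--Zhang \cite{agz}, Hao--Shao--Wei--Zhang--Zhang \cite{hswzz}). In that setting the maximum of the density is conserved. Wang--Wu--Xu \cite{wwx} treated the pressureless compressible system, without vacuum, in $\dot B^{1/2}_{2,1}$.

Our aim is to prove the $\dot B^{1/2}_{2,\infty}$ theorem for \eqref{mhd}--\eqref{bc}, with vacuum and large oscillations. There are two obstacles. At small times, the effective viscous flux has size $1/t$, so the usual a priori hypothesis $\rho\le2\sup\rho_0$ cannot be closed; Theorem \ref{th3} shows that it is in fact false. We replace it by a scale-invariant $L^p$ bound on the excess density, together with $P\le C/t$. At large times, the energy inequality provides no small quantity. We use a truncated potential energy if $\rho_\infty=0$, and we compare the solution with its own acoustic part if $\rho_\infty>0$.

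We write $\int$ for integration over $\Omega$, $\|\cdot\|_s$ for the norm of $L^s=L^s(\Omega)$, and $\|\cdot\|=\|\cdot\|_2$. Let $D^1=\{g\in L^6:\na g\in L^2\}$ and $D^2=\{g:\na^2g\in L^2\}$. We put $\dot g=g_t+u\cdot\na g$, $\kappa=2\mu+\lambda$, $P_\infty=P(\rho_\infty)$ and $P_0=P(\rho_0)$. The initial energy is
\[
C_0=\int\Big(\frac12\rho_0|u_0|^2+G(\rho_0|\rho_\infty)+\frac12|H_0|^2\Big),\qquad
G(\rho|r)=\rho\int_r^\rho\frac{P(s)-P(r)}{s^2}\,ds .
\]
We keep the qualitative assumptions of \cite{chs}. The data are called \emph{regular} if they satisfy \eqref{bc} and, for some $q\in(3,6)$ and $g\in L^2$,
\begin{equation}\label{reg}
\begin{gathered}
(\rho_0-\rho_\infty,P_0-P_\infty)\in H^2\cap W^{2,q},\qquad (u_0,H_0)\in D^1\cap D^2,\qquad \div H_0=0,\\
C_0<\infty,\qquad \rho_0\in L^{3/2}\ \text{ if }\rho_\infty=0,\\
-\mu\Delta u_0-(\mu+\lambda)\na\div u_0+\na P_0-\curl H_0\times H_0=\sqrt{\rho_0}\,g .
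\end{gathered}
\end{equation}

Let $V=\{v\in H^1(\Omega)^3:v\cdot n=0\text{ on }\partial\Omega\}$. We measure the data at the time scale $\tau>0$ by
\begin{align*}
K(\tau)&=\inf_{v,B\in V}\Big\{\|\sqrt{\rho_0}(u_0-v)\|^2+\|H_0-B\|^2+\tau\|\na v\|^2+\tau\|\na B\|^2\Big\},\\
K_\rho(\tau)&=\begin{cases}\inf_{\phi\in H^1}\big\{\|\rho_0-\rho_\infty-\phi\|^2+\tau\|\na\phi\|^2\big\}&\text{if }\rho_\infty>0,\\[2pt]
\int\min\{P_0,\tau P_0^2\}&\text{if }\rho_\infty=0,\end{cases}
\end{align*}
and we set
\begin{equation}\label{N0}
\cN=\sup_{\tau>0}\frac{K(\tau)}{\sqrt\tau}+\sup_{\tau\ge1}\frac{K_\rho(\tau)}{\sqrt\tau},\qquad
\cD=\int_0^1K(\tau)^{1/2}\tau^{-5/4}\,d\tau .
\end{equation}
Apart from the bounded weight $\rho_0$, the first supremum is the squared norm of $(u_0,H_0)$ in $\dot B^{1/2}_{2,\infty}$, defined by real interpolation, and $\cD$ is the high-frequency part of the $\dot B^{1/2}_{2,1}$ norm. Put $M^2=\|\na u_0\|^2+\|\na H_0\|^2$. Taking for $(v,B)$ either zero or cut-offs of $(u_0,H_0)$, we get $K(\tau)\le\min\{2C_0,\tau M^2\}$. Hence
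\begin{equation}\label{leray}
\sup_{\tau>0}\tau^{-1/2}K(\tau)\le(2C_0M^2)^{1/2},\qquad \cD\le8(2C_0M^2)^{1/4}<\infty .
\end{equation}

Our main result is the following.

\begin{theorem}\label{th1}
Let $\bar\rho>\rho_\infty\ge0$. There are $\ve_0,C>0$, depending only on $\Omega,\mu,\lambda,\nu,a,\gamma,\rho_\infty$ and $\bar\rho$, with the following property. If the data are regular, $0\le\rho_0\le\bar\rho$, and
\[
\cN\le\ve_0,
\]
then \eqref{mhd}--\eqref{bc} has a unique global classical solution. It has finite energy and, for $0<\tau<T<\infty$,
\begin{equation}\label{class}
\begin{cases}
(\rho-\rho_\infty,P-P_\infty)\in C([0,T];H^2\cap W^{2,q}),\\
\na u\in C([0,T];H^1)\cap L^\infty(\tau,T;H^2\cap W^{2,q}),\\
u_t\in L^\infty(\tau,T;D^1\cap D^2)\cap H^1(\tau,T;D^1),\\
\sqrt\rho u_t\in L^\infty(0,T;L^2),\qquad \sqrt\rho u_{tt}\in L^2(\tau,T;L^2),\\
H\in C([0,T];H^2)\cap L^\infty(\tau,T;H^4),\\
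H_t\in C([0,T];L^2)\cap H^1(\tau,T;H^1)\cap L^\infty(\tau,T;H^2).
\end{cases}
\end{equation}
For all $t>0$,
\begin{gather}
\|\na u(t)\|^2+\|\na H(t)\|^2\le C\cN\,t^{-1/2},\qquad \min\{1,t\}\|P(t)\|_\infty\le C,\label{decay}\\
0\le\rho(x,t)\le\bar\rho\exp\big(C\cD+C\cN^{1/2}\big).\label{rhobound}
\end{gather}
Moreover, for $s\in(2,\infty)$ if $\rho_\infty>0$, and for $s\in(\gamma,\infty)$ if $\rho_\infty=0$,
\begin{equation}\label{limit}
\lim_{t\to\infty}\big(\|\rho(t)-\rho_\infty\|_s+\|(\rho^{1/8}u)(t)\|_4\big)=0 .
\end{equation}
\end{theorem}

Let $A$ denote both the Neumann realization of $-\Delta$ on scalars and the operator on vector fields defined by the form $\|\div v\|^2+\|\curl v\|^2$ on $V$. For $g\in L^2$ put $\|g\|_{\dot H^{1/2}}=\|A^{1/4}g\|$.

\begin{corollary}\label{cor}
There is $\ve_1>0$, with the same dependence as $\ve_0$, such that Theorem \ref{th1} applies to regular data with $0\le\rho_0\le\bar\rho$ in each of the following cases.
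\begin{itemize}
\item[(i)] $u_0\in L^2$ and $\|u_0\|_{\dot H^{1/2}}+\|H_0\|_{\dot H^{1/2}}\le\ve_1$, while $\|\rho_0-\rho_\infty\|_{\dot H^{1/2}}\le\ve_1$ if $\rho_\infty>0$, and $\|P_0\|_{3/2}\le\ve_1$ if $\rho_\infty=0$.
\item[(ii)] $C_0(1+M^2)\le\ve_1$; or $\rho_\infty=0$ and $C_0(\|P_0\|^2+M^2)\le\ve_1$.
\end{itemize}
In case (ii) one also has $\rho\le2\bar\rho$.
\end{corollary}

Case (ii) contains \cite[Theorem 1.1]{chs} and makes the dependence of its threshold on $M$ explicit. In case (i) there is no such bound on the density.

\begin{theorem}\label{th3}
Let $\rho_0\equiv\rho_\infty>0$ and $H_0=0$. There are $u_0^N\in C_c^\infty(\Omega)$ with $\|u_0^N\|+\|u_0^N\|_{\dot H^{1/2}}\to0$ whose global solutions satisfy $\sup_{\Omega\times[0,1]}\rho^N\to\infty$ as $N\to\infty$.
\end{theorem}

The last theorem gives a rate for the growth found in \cite[Theorem 1.2]{chs}. Exponential growth in bounded domains is due to Cai--Li \cite{cl}.

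\begin{theorem}\label{th2}
In Theorem \ref{th1}, suppose that $\rho_\infty>0$ and that $\rho_0$ vanishes at some point. Then, for $3<s<\infty$,
\[
\liminf_{t\to\infty}\frac1t\log\|\na\rho(t)\|_s\ge\frac{P_\infty}{2\mu+\lambda}\Big(\frac13-\frac1s\Big).
\]
\end{theorem}

\begin{remark}
Let $\rho_0\equiv\rho_\infty>0$ and $H_0=0$. Fix $0\ne U\in C_c^\infty(\R^3)^3$ and let $u_0=\alpha\sum_{|j|\le N}2^jU(2^j(x-x_j))$, the terms having disjoint supports in $\Omega$. Then $K(\tau)\le C\alpha^2\sum_j\min\{2^{-j},2^j\tau\}$, so $\cN\le C\alpha^2$ for every $N$. For a fixed small $\alpha$ the theorem applies, although $C_0$, $M$ and $\|u_0\|_3$ all tend to infinity with $N$. Since $K_\rho$ is tested only for $\tau\ge1$, the density may also be changed freely within $[0,\bar\rho]$ on a set of small measure, subject to \eqref{reg}.
\end{remark}

\begin{remark}
The estimates of Section \ref{lower} hold also for $\Omega=\R^3$. To our knowledge they are new there, even for $H=0$. We do not track the dependence of $\ve_0$ on $\bar\rho$, as \cite{wen,hxz,xz1} do for their conditions. We also do not treat smallness in $L^3$ alone, or data rougher than \eqref{reg}. Local existence and the propagation of higher regularity are quoted from \cite{chs}; see Lemmas \ref{local} and \ref{cont}.
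\end{remark}

Section 2 collects the tools. Section 3 contains the a priori estimates, and the results above are deduced from them in Section 4.

\section{Preliminaries}

The letters $c,C$ denote positive constants depending only on the quantities listed in Theorem \ref{th1}, and $\simeq$ means comparability up to such constants. If $\rho_\infty>0$, replacing $(\rho,H)$ by $(\rho/\rho_\infty,H/\sqrt{\rho_\infty})$ changes only the coefficients $a,\mu,\lambda$, and preserves $P_\infty/\kappa$. We therefore assume that $\rho_\infty\in\{0,1\}$.

\subsection{Basic inequalities and lemmas}

We use the Sobolev and Gagliardo--Nirenberg inequalities in exterior domains (see \cite{cm}): for $g\in D^1$,
\begin{equation}\label{gn}
\begin{gathered}
\|g\|_6\le C\|\na g\|,\qquad \|g\|_{12}\le C\|\na g\|_{12/5},\\
\|g\|_\infty\le C\|g\|_6^{1/3}\|\na g\|_4^{2/3},\qquad \|g\|_\infty\le C\|g\|^{1/7}\|\na g\|_4^{6/7}.
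\end{gathered}
\end{equation}
By extension to $\R^3$, the space $D^1$ embeds in the Lorentz space $L^{6,2}$. Hence
\begin{equation}\label{lor}
\|hg\|\le C\|h\|_{L^{3,\infty}}\|\na g\|.
\end{equation}

The next lemma is taken from \cite{vw,cll}; see also \cite[Lemmas 2.3 and 2.5]{chs}.

\begin{lemma}\label{dc}
Let $v\in D^1$, and assume that the left-hand sides below are finite. If $v\cdot n=0$ on $\partial\Omega$ and $2\le s<3$, then
\begin{equation}\label{dc1}
\|\na v\|_s\le C(\|\div v\|_s+\|\curl v\|_s).
\end{equation}
If $v\cdot n=0$ or $v\times n=0$ on $\partial\Omega$, $2\le s\le6$ and $k\ge0$, then
\begin{equation}\label{dc2}
\|\na v\|_{W^{k,s}}\le C(\|\div v\|_{W^{k,s}}+\|\curl v\|_{W^{k,s}}+\|\na v\|).
\end{equation}
\end{lemma}

For a curl, the lower order term can be dropped.

\begin{lemma}\label{curl}
If $\omega=\curl v\in H^1$ and $\omega\times n=0$ on $\partial\Omega$, then $\|\na\omega\|\le C\|\curl\omega\|$.
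\end{lemma}

\begin{proof}
Integration by parts gives $\|\na\omega\|^2\le\|\curl\omega\|^2+C\|\omega\|_{L^2(\partial\Omega)}^2$, and $\int_{\partial\Omega}\omega\cdot n=0$. If the lemma were false, compactness of the trace would produce $0\neq h\in D^1$ with $\div h=0$, $\curl h=0$, $h\times n=0$ and $\int_{\partial\Omega}h\cdot n=0$. The extension of $h$ by zero is curl free in $\R^3$. So $h=\na\phi$, with $\phi$ constant on $\bar{\mathbb D}$ and harmonic in $\Omega$. Since $\na\phi\in L^6$, after subtracting a constant we have $\phi=O(|x|^{-1})$ and $\na\phi=O(|x|^{-2})$. Then $\|h\|^2=\phi|_{\partial\Omega}\int_{\partial\Omega}h\cdot n=0$, a contradiction.
\end{proof}

By \eqref{dc1}, $\|A^{1/2}g\|\simeq\|\na g\|$ for scalars in $H^1$ and for fields in $V$. Let $S=1_{[0,1]}(A)$, and let $\Q$ be the orthogonal projection of $(L^2)^3$ onto the closure of $\na H^1$.

\begin{lemma}\label{spec}
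Bounded functions of $A$ commute with $\na$ on $H^1$, with $\div$ on $V$, and with $\Q$. Moreover,
\begin{gather}
\|\na g\|_{H^k}\le C_k\|A^{1/2}(1+A)^{k/2}g\|,\qquad \|(1-S)g\|\le \|A^{1/2}g\|,\label{sp1}\\
\|g\|_{L^6\cap L^\infty}+\|\na g\|_{L^2\cap L^\infty}+\|\na^2g\|_{L^2\cap L^6}\le C\|\na g\|\le C\|g\|\qquad\text{if }g=Sg,\label{sp2}\\
\|A^{1/2}e^{-tA}g\|\le Ct^{-3/4}\|g\|_{3/2}.\label{sp3}
\end{gather}
\end{lemma}

\begin{proof}
For a scalar $g\in D(A^{3/2})$ we have $\na g\in V$, and testing the form gives $A\na g=\na Ag$. Thus $(1+A)^{-1}\na=\na(1+A)^{-1}$ on $H^1$. The commutation properties follow by the spectral theorem and duality. The first bound in \eqref{sp1} follows by induction from \eqref{dc2} and Lemma \ref{curl}, because $\na\div v=-A\Q v$ and $\curl\curl v=A(1-\Q)v$ for $v\in D(A)$. The second is clear, and \eqref{sp2} follows by Sobolev embedding. Finally, $\|\phi\|_3\le C\|\phi\|^{1/2}\|A^{1/2}\phi\|^{1/2}$ gives $\|A^{1/2}e^{-tA}\phi\|_3\le Ct^{-3/4}\|\phi\|$, which is dual to \eqref{sp3}.
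\end{proof}

We also put
\[
\fa(v,\phi)=\int(\kappa\div v\div\phi+\mu\curl v\cdot\curl\phi),\qquad L=\kappa A\Q+\mu A(1-\Q).
\]
Then $\fa(v,\phi)=\int v\cdot L\phi$ for $v\in V$ and $\phi\in D(A)$.

\begin{lemma}[{\cite[Lemma 2.7]{chs}}]\label{local}
For regular data with $\rho_0\ge0$ there is $T>0$ such that \eqref{mhd}--\eqref{bc} has a unique classical solution in the class \eqref{class}, and $\rho\ge0$.
\end{lemma}

The bounds on $\sqrt\rho u_t$ and $\sqrt\rho u_{tt}$ in \eqref{class} are a standard part of this local theory; in \cite{chs} they are recorded in Lemma 3.10.

\subsection{Elementary identities and estimates}

The energy of a classical solution is at most $C_0$; see \cite[Lemma 2.8]{chs}. Set
\[
\begin{gathered}
F=\kappa\div u-(P-P_\infty),\qquad \omega=\curl u,\qquad J=\curl H,\\
\M=H\otimes H-\tfrac12|H|^2I,\qquad f=J\times H=\div\M .
\end{gathered}
\]
The momentum equation reads $\rho\dot u-f=\na F-\mu\curl\omega$. As $\curl\omega\cdot n=0$ on $\partial\Omega$, this is a Helmholtz decomposition. Its boundedness in $L^4$ (see \cite[Lemma 2.9]{chs}), Lemma \ref{curl} and \eqref{dc2} give
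\begin{equation}\label{flux}
\|\na F\|+\|\na\omega\|\le C\|\rho\dot u-f\|,\qquad \|\na F\|_4+\|\na\omega\|_4\le C\|\rho\dot u-f\|_{L^2\cap L^4}.
\end{equation}
For $\phi\in D^1$ with $\phi\cdot n=0$ and $\sqrt\rho\phi\in L^2$, and for $B\in V$, we have
\begin{gather}
\int\big(\rho\dot u\cdot\phi+F\div\phi+\mu\,\omega\cdot\curl\phi+\M:\na\phi\big)=0,\label{wu}\\
\int\big(H_t\cdot B+(\nu J-u\times H)\cdot\curl B\big)=0.\label{wH}
\end{gather}
No boundary term occurs in \eqref{wH}, since $J$ and $u\times H$ are normal to $\partial\Omega$. Finally, the continuity equation gives
\begin{equation}\label{ren}
\frac d{dt}\int\Phi(\rho)=-\int(\rho\Phi'-\Phi)\div u,\qquad \kappa\dot\rho=-\rho(P-P_\infty+F),
\end{equation}
for the $C^1$ functions $\Phi$ used below.

\section{A priori estimates}

In this section $(\rho,u,H)$ is a solution in the class \eqref{class} on $[0,T]$, with $0\le\rho_0\le\bar\rho$ and $\cN\le\ve$, where $\ve>0$.

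\subsection{Time-independent estimates}\label{lower}

Put
\[
\sigma(t)=\min\{1,t\},\qquad p=12\gamma,\qquad P_*=\frac{4\kappa}\gamma e^{\gamma(P_\infty+1)/\kappa}.
\]
Fix $\hat\rho\ge\max\{2,2\bar\rho\}$ with $P(\hat\rho)\ge2P_*$, and let $E=E(t)=\{x:\rho(x,t)>\hat\rho\}$. If $\rho_\infty=1$ we split the density as
\[
\rho=r+b,\qquad r=1+\pi,\qquad \pi=S(\rho-1).
\]
Define
\[
\begin{gathered}
Y=\|\na u\|^2+\|\na H\|^2,\qquad
\Pi=\begin{cases}\|\na r\|^2+\|b\|^2&\text{if }\rho_\infty=1,\\ \|P\|^2&\text{if }\rho_\infty=0,\end{cases}\\
\Theta=\Pi+\int_E\rho^p,\qquad X=Y+\Theta .
\end{gathered}
\]
By Lemma \ref{spec} and the bound on $\rho_0$, we have $\Pi(0)\le CK_\rho(1)\le C\ve$.

\begin{proposition}\label{pr}
There are $C_1\ge1$ and $\ve_0>0$ such that the following holds for $\ve\le\ve_0$ and $\delta=C_1^2\ve$. If, on $(0,T]$,
\begin{equation}\label{boot}
\begin{cases}
t^{1/2}Y+(1+t)^{1/2}\Pi\le2\delta,\qquad \sigma\|P\|_\infty\le2P_*,\\
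\|(\rho-\bar\rho)_+\|_p\le2\delta^{1/4}t^{3/(2p)}\quad\text{for }t\le1,
\end{cases}
\end{equation}
then these three inequalities hold with the factor $2$ replaced by $1$.
\end{proposition}

The proof is completed after Lemma \ref{high}. Until then we assume \eqref{boot} with any sufficiently small $\delta$ such that $\delta^2\le\ve\le\delta$. All constants are independent of $\delta$, $\ve$ and $T$.

We first note some consequences of \eqref{boot}. The set $E$ is empty for $t\ge1$, and $\rho\le2(\rho-\bar\rho)$ on $E$. Hence
\begin{equation}\label{cons}
\int_E\rho^p\le C\delta^3\sigma^{3/2},\qquad \Theta\le C\delta,\qquad X\le C\delta t^{-1/2}.
\end{equation}
If $\rho_\infty=1$, then \eqref{sp2} gives $|r-1|\le1/4$ and $\|\na r\|_{L^2\cap L^\infty}\le C\Theta^{1/2}$; also $\|b\|_{L^2\cap L^6}\le C$. In both cases, for $\phi$ as in \eqref{wu},
\begin{equation}\label{press}
\Big|\int(P-P_\infty)\div\phi\Big|\le C\Theta^{1/2}\big(\|\na\phi\|+\|\sqrt\rho\phi\|\big).
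\end{equation}
This is clear if $\rho_\infty=0$. If $\rho_\infty=1$, the integral equals $\int(P-P(r))\div\phi-\int\na P(r)\cdot\phi$. We then use the pointwise bounds $|P-P(r)|\le C|b|+P1_E$ and $1\le C(\sqrt\rho+|b|)$, together with $\int|\na r||b||\phi|\le\|\na r\|_3\|b\|\|\phi\|_6$.

The magnetic field is estimated by Kato's method \cite{kato}.

\begin{lemma}\label{mag}
For $0<t\le T$ and $g\in D^1$,
\begin{equation}\label{mult}
\|\na H\|^2\le C\ve t^{-1/2},\qquad \||H|g\|\le C\ve^{1/2}\|\na g\|.
\end{equation}
\end{lemma}

\begin{proof}
We have $H_t+\nu AH=\curl(u\times H)$ and $\|\curl(u\times H)\|_{3/2}\le CY$. By Duhamel's formula and \eqref{sp3}, for $\tau\ge0$,
\begin{align*}
\|A^{1/2}e^{-\nu\tau A}H(t)\|&\le C\Big(\frac{K(t+\tau)}{t+\tau}\Big)^{1/2}+C\delta\int_0^t(t+\tau-t')^{-3/4}t'^{-1/2}\,dt'\\
&\le C\ve^{1/2}(t+\tau)^{-1/4}.
\end{align*}
The case $\tau=0$ is the first claim. It also follows that $\|e^{-\nu\tau A}H\|_6\le C\ve^{1/2}\tau^{-1/4}$ and $\|Ae^{-\nu\tau A}H\|\le C\ve^{1/2}\tau^{-3/4}$. Integrating the latter gives $\|H-e^{-\nu\tau A}H\|\le C\ve^{1/2}\tau^{1/4}$. Thus
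\[
|\{|H|>y\}|\le C\ve\tau^{1/2}y^{-2}+C\ve^3\tau^{-3/2}y^{-6}.
\]
Taking $\tau=\ve y^{-2}$ we get $\|H\|_{L^{3,\infty}}\le C\ve^{1/2}$, and \eqref{lor} applies.
\end{proof}

Next we bound the dissipation by splitting the data at each time scale, in the spirit of Calder\'on \cite{cal}.

\begin{lemma}\label{short}
For $0<t\le\sigma(T)$,
\begin{equation}\label{sh}
\Theta(t)\le C\ve,\qquad \int_0^tX\,dt'\le C\big(K(t)+\ve t\big).
\end{equation}
\end{lemma}

\begin{proof}
Fix any $\tau\in(0,T]$ and let $k=K(\tau)+\ve\sigma(\tau)\le2\ve\sqrt\tau$. Choose $v,B\in V$, independent of time, for which the expression defining $K(\tau)$ is at most $k$. Let $w=u-v$ and $\cE=\frac12\|\sqrt\rho w\|^2+\frac12\|H-B\|^2$. By \eqref{wu} and \eqref{wH},
\begin{align*}
\cE'+\fa(u,w)+\nu\int J\cdot\curl(H-B)&=\int(P-P_\infty)\div w-\int\rho(u\cdot\na v)\cdot w\\
&\quad-\int\M:\na w+\int(u\times H)\cdot\curl(H-B).
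\end{align*}
By \eqref{mult}, $\|\M\|+\|u\times H\|\le C\ve^{1/2}Y^{1/2}$. For $t\le\tau$, \eqref{cons} gives
\[
\|\rho w\|_3\le C\|\sqrt\rho w\|^{1/2}\|w\|_6^{1/2}+\|\rho1_E\|_6\|w\|_6\le C\tau^{-1/4}\|\sqrt\rho w\|+C\tau^{1/4}\|\na w\|.
\]
Since $\|\na v\|\le C\ve^{1/2}\tau^{-1/4}$, the convective term is at most $C\ve^{1/2}\|\na u\|(\tau^{-1/2}\|\sqrt\rho w\|+\|\na w\|)$. Using $\|\na v\|^2+\|\na B\|^2\le k/\tau$ and \eqref{dc1}, we obtain
\begin{equation}\label{rel}
\cE'+cY\le\int(P-P_\infty)\div w+\frac C\tau(\cE+k)\quad\text{on }(0,\tau),\qquad \cE(0)\le k .
\end{equation}

Now let $\tau\le1$. Put $Q=\rho-r(0)$ if $\rho_\infty=1$, and $Q=P$ if $\rho_\infty=0$. Then $\frac d{dt}\|Q\|^2$ equals, respectively,
\[
\int(Q^2-2\rho Q)\div u-2\int Q\,u\cdot\na r(0)\qquad\text{or}\qquad(1-2\gamma)\int P^2\div u .
\]
Separating $E$ from its complement and using \eqref{cons}, we get $\frac d{dt}\|Q\|^2\le C(\|Q\|^2+\ve+Y)$. If $\rho_\infty=1$, then $b=(1-S)Q$ and $r=r(0)+SQ$. So in both cases
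\[
\Theta(t)\le C\ve+C\int_0^tY\,dt'\qquad(t\le1).
\]
Insert this and \eqref{press} in \eqref{rel}. Gronwall's inequality for $\cE+\frac c2\int_0^tY$ on $(0,\tau)$ gives $\int_0^\tau Y\le Ck$, and \eqref{sh} follows.
\end{proof}

The next lemma is a local-in-time smoothing estimate. Let
\[
\ell=\sigma(t)^{1/2},\qquad I_t=[t-\ell^2/2,t],\qquad I_t'=[t-\ell^2/4,t],\qquad \cX(t)=\frac1\ell\int_{I_t}X\,dt' .
\]
By \eqref{cons}, $\cX(t)\le C\delta(1+t)^{-1/2}$.

\begin{lemma}\label{smooth}
For $0<t\le T$ and $6\le s\le\infty$,
\begin{gather}
\sup_{I_t'}\Big(\ell Y+\ell^3\big(\|\sqrt\rho\dot u\|^2+\|H_t\|^2+\|\na^2H\|^2\big)\Big)\le C\cX(t),\label{sm1}\\
\int_{I_t'}\Big(\ell^3\big(\|\na\dot u\|^2+\|\na H_t\|^2+\|\na u\|_4^4\big)+\ell^{5/2}\|\na F\|_4^2\Big)dt'\le C\cX(t),\label{sm2}\\
\int_{I_t'}\|F\|_s\,dt'\le C\ell^{3/s}\cX(t)^{1/2}.\label{sm3}
\end{gather}
\end{lemma}

\begin{proof}
\emph{Step 1: rescaling.} Replace $(\rho,u,H,P,P_\infty)$ by $(\rho,\ell u,\ell H,\ell^2P,\ell^2P_\infty)$ evaluated at $(\ell x,\ell^2t')$, and replace $X$ by $\ell X$. The inequalities \eqref{gn}, \eqref{dc1}, \eqref{mult} and Lemma \ref{curl} are scale invariant. In \eqref{flux}, \eqref{press}, and the cases $(k,s)=(0,4),(1,2)$ of \eqref{dc2}, the lower order terms acquire positive powers of $\ell\le1$. So all of these hold in $\ell^{-1}\Omega$ with uniform constants. It suffices to prove the estimates with $\ell=1$, knowing that on $I_t$
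\[
Y\le X\le C\delta,\qquad P+P_\infty\le C,\qquad \|\rho1_E\|_{L^1\cap L^{12}}\le C .
\]

Before rescaling, extend $n$ to a smooth compactly supported field. After rescaling, $\chi=|\na n|+|\na^2n|$ is uniformly bounded in $L^3\cap L^\infty$. As observed in \cite{cl}, $\dot u\cdot n=-u\cdot\na n\cdot u$ on the boundary. Hence
\[
\xi=\dot u+\beta,\qquad \beta=(u\cdot\na n\cdot u)\,n,
\]
satisfies $\xi\cdot n=0$. We have
\[
|\beta|\le C\chi|u|^2,\qquad|\na\beta|\le C\chi(|u|^2+|u||\na u|),\qquad|\dot\beta|\le C\chi(|u|^3+|u||\dot u|).
\]
In particular $\|\beta\|_{L^2\cap L^3}+\|\sqrt\rho\beta\|+\|\rho\beta\|\le CY$ and $\|\na\beta\|\le C(Y+\|\na u\|_4^2)$. Set
\[
Z=\|\sqrt\rho\xi\|^2+\|H_t\|^2,\qquad R=\|\na\xi\|^2+\|\na H_t\|^2+X .
\]

\emph{Step 2: estimates at a fixed time.} Take $\phi=\xi$ in \eqref{wu} and $B=H_t$ in \eqref{wH}. By \eqref{press} and \eqref{mult}, $Z\le CX^{1/2}(R^{1/2}+Z^{1/2})$. Therefore
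\begin{equation}\label{nash}
Z\le C(XR)^{1/2}.
\end{equation}
We have $\nu\|\curl J\|\le\|H_t\|+CY^{1/2}\|\na H\|_{H^1}$. By \eqref{dc2}, Lemma \ref{curl} and absorption,
\begin{equation}\label{H2}
\|\na H\|_{H^1}^2\le C(Z+Y)\le C(XR)^{1/2}.
\end{equation}
Thus $\|f\|\le C(XR)^{1/4}$ and $\|f\|_4\le C(XR)^{1/2}$. By H\"older's inequality and \eqref{nash},
\[
\|\rho\xi\|\le CZ^{1/2}+\|\rho1_E\|_6^{2/3}\|\sqrt\rho\xi\|^{2/3}\|\xi\|_6^{1/3}\le CX^{1/6}R^{1/3}.
\]
So \eqref{flux} gives $\|\na F\|+\|\na\omega\|\le CX^{1/6}R^{1/3}$. Since $P-P_\infty$ is bounded,
\[
|\div u|^4\le C|\div u||F|^3+C|\div u|^2 .
\]
With \eqref{dc2} we get $\|\na u\|_4^4\le CX^{1/2}(\|F\|_6+\|\omega\|_6)^3+CX\le C(XR+X)$. Hence
\begin{equation}\label{L4}
\|\na u\|_4^2+\|\na\beta\|\le C(\delta R)^{1/2}+CX^{1/2}\le CR^{1/2}.
\end{equation}
Now $\|\rho\dot u\|_4\le C\|\sqrt\rho\dot u\|+C(1+\|\rho1_E\|_{12})\|\dot u\|_6$. Using \eqref{flux} again, we conclude that
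\begin{equation}\label{allR}
\|\na\dot u\|+\|(\rho\dot u,\na F,\na\omega)\|_{L^2\cap L^4}+\|F\|_{L^6\cap L^\infty}\le CR^{1/2}.
\end{equation}

\emph{Step 3: evolution of $Z$.} This is a version of Hoff's estimate \cite{hoff} in which no boundary integral appears. Differentiate \eqref{wu} and \eqref{wH} in time with fixed test functions, and then take $\phi=\xi$ and $B=H_t$. This gives
\begin{align*}
&\frac12Z'+\fa(\xi,\xi)+\nu\|\curl H_t\|^2\\
&\quad=\int\rho\dot\beta\cdot\xi-\int\rho\dot u\cdot(u\cdot\na\xi)-\int\M_t:\na\xi+\int(u\times H)_t\cdot\curl H_t\\
&\qquad-\int(F_t-\kappa\div\xi)\div\xi-\mu\int(\omega_t-\curl\xi)\cdot\curl\xi .
\end{align*}
The first two terms on the right are bounded by
\[
C\|u\|_6^3\|\rho\xi\|+C\|\chi\|_6\|u\|_6\|\rho\dot u\|\|\xi\|_6+\|\rho\dot u\|_3\|u\|_6\|\na\xi\|\le C\delta^{1/2}R .
\]
By \eqref{mult} and \eqref{nash}--\eqref{allR},
\begin{align*}
\|\M_t\|+\|(u\times H)_t\|&\le C\|(u,H)\|_6\|H_t\|_3+\||H||\dot u|\|+\|u\|_6\|\na u\|_4\|H\|_{12}\\
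&\le C(\delta R)^{1/2}.
\end{align*}
Finally,
\begin{align*}
F_t-\kappa\div\xi&=-\kappa\div\beta-\kappa\,\partial_iu^j\partial_ju^i-u\cdot\na F+\gamma P\div u,\\
\omega_t-\curl\xi&=-\curl\beta-\na u^i\times\partial_iu-u\cdot\na\omega .
\end{align*}
By \eqref{L4} and \eqref{allR}, both have $L^2$ norm at most $C(\delta R)^{1/2}+CX^{1/2}$. For small $\delta$ we obtain
\[
Z'+cR\le CX .
\]
Let $0\le\zeta\le1$ vanish at the left endpoint of $I_t$ and equal $1$ on $I'_t$, with $|\zeta'|\le C$. By \eqref{nash}, $2\zeta|\zeta'|Z\le\frac c2\zeta^2R+CX$. Multiplying by $\zeta^2$ and integrating gives
\[
\sup_{I'_t}Z+\int_{I'_t}R\le C\int_{I_t}X .
\]
Also $|Y'|\le CY^{1/2}(\|\na\dot u\|+\|\na H_t\|+\|\na u\|_4^2)\le CR$, so $\sup_{I_t'}Y\le C\int_{I_t}X$. The lemma follows from \eqref{H2}--\eqref{allR} on scaling back.
\end{proof}

We can now improve the two hypotheses on the density.

\begin{lemma}\label{dens}
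We have $\sigma\|P\|_\infty\le P_*$ on $(0,T]$, and $\|(\rho-\bar\rho)_+\|_p\le\delta^{1/4}t^{3/(2p)}$ on $(0,\sigma(T)]$.
\end{lemma}

\begin{proof}
Along a trajectory on which $\rho>0$, the function $y=1/P$ satisfies $\kappa\dot y=\gamma-\gamma(P_\infty-F)y$. By \eqref{sm3}, $\int_{I_t'}\|F\|_\infty\le C\delta^{1/2}\le1$. Integrating over $I_t'$ gives
\[
y(t)\ge\frac{\gamma\sigma(t)}{4\kappa}e^{-\gamma(P_\infty+1)/\kappa}=\frac{\sigma(t)}{P_*}.
\]

Let $z=(\rho-\bar\rho)_+$ and take $\Phi=z^p$ in \eqref{ren}. Then $\rho\Phi'-\Phi=(p-1)z^p+p\bar\rho z^{p-1}\ge0$, and $\kappa\div u\ge F$ where $z>0$. Hence
\[
\frac d{dt}\|z\|_p\le C\|F\|_\infty\|z\|_p+C\|F\|_p .
\]
For $t\le1$ we have $I'_t=[3t/4,t]$. By \eqref{boot} and \eqref{sm3}, the integral of the right-hand side over this interval is at most $C\delta^{1/2}t^{3/(2p)}$. Apply this at the times $(3/4)^jt$, $j\ge0$, and sum. Since $z(0)=0$, we get $\|z(t)\|_p\le C\delta^{1/2}t^{3/(2p)}$, which suffices for small $\delta$.
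\end{proof}

Lemmas \ref{short} and \ref{smooth} give
\begin{equation}\label{upto1}
\cX(t)\le Ct^{-1/2}\big(K(t)+\ve t\big),\qquad t^{1/2}Y+\Pi\le C\ve\qquad\text{for }t\le\sigma(T).
\end{equation}
It remains to estimate $X$ for $t\ge1$, where $\rho\le\hat\rho$. We begin with vacuum at infinity.

\begin{lemma}\label{vac}
If $\rho_\infty=0$, then $X(t)\le C(\ve\delta)^{1/2}t^{-1/2}$ for $1\le t\le T$.
\end{lemma}

\begin{proof}
Put $\eta=(\ve\delta)^{1/2}$.

\emph{Step 1: a truncated potential energy.} Fix $\tau\in[1,T]$ and set
\[
\tilde P=\min\{P,\tau P^2\},\qquad\Phi(\rho)=\int_0^1\tilde P(\theta\rho)\theta^{-2}\,d\theta .
\]
Then $\rho\Phi'-\Phi=\tilde P$ and $(P-\tilde P)^2\le\tilde P/\tau$. From $\theta^{2\gamma}\tilde P(\rho)\le\tilde P(\theta\rho)\le\theta\min\{P,\theta\tau P^2\}$ we get
\[
\tilde P\le(2\gamma-1)\Phi,\qquad\int\Phi(\rho_0)\le\int_0^1K_\rho(\theta\tau)\frac{d\theta}\theta\le C\ve\sqrt\tau .
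\]
Here we used $K_\rho(\tau')\le\tau'\Pi(0)$ for $\tau'\le1$. Adding \eqref{ren} to \eqref{rel} yields, on $(0,\tau)$,
\[
\Big(\cE+\int\Phi\Big)'+\frac c2Y\le\frac C\tau\Big(\cE+\int\Phi+k\Big)+C\|P\|\|\na v\|.
\]
By \eqref{boot}, $\int_0^\tau\|P\|\|\na v\|\,dt\le C\eta\sqrt\tau$. We apply Gronwall's inequality and then rename $\tau$ as $t$:
\begin{equation}\label{v1}
\int\min\{P(t),tP(t)^2\}+\int_0^tY\,dt'\le C\eta\sqrt t\qquad(1\le t\le T).
\end{equation}
In particular $|\{P>1/t\}|\le C\eta t^{3/2}$. On this set we write $P=\kappa\div u-F$ and use H\"older's and Sobolev's inequalities. Thus
\begin{equation}\label{v2}
\|P\|^2\le C\eta t^{-1/2}+CY+C\eta^{2/3}t\|\na F\|^2 .
\end{equation}

\emph{Step 2: a scale-invariant $H^1$ estimate.} Let
\[
\begin{gathered}
\mathcal Y=\frac1{2\kappa}\|F\|^2+\frac\mu2\|\omega\|^2+\frac\nu2\|J\|^2+\|P\|^2+\int\M:\na u,\\
W=\|\na(F,\omega,J)\|^2,\qquad\mathcal I=\|\na(u,H)\|_{12/5}^4 .
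\end{gathered}
\]
By \eqref{mult}, $\mathcal Y\simeq X$. By \eqref{gn}, $\||(u,H)||\na(u,H)|\|^2\le C\mathcal I$. Hence \eqref{flux} and Lemma \ref{curl} give $W\le C(\|\sqrt\rho\dot u\|^2+\|H_t\|^2+\mathcal I)$. By \eqref{dc1} and $\|g\|_{12/5}^2\le\|g\|\|g\|_3$,
\[
\mathcal I\le CX\big(X^{1/2}W^{1/2}+\|P\|_3^2\big).
\]
Take $\phi=u_t$ in \eqref{wu}, and multiply the magnetic equation by $H_t$. We use $\kappa\div u_t=F_t+P_t$ and
\[
\int FP_t=\int Pu\cdot\na F-(\gamma-1)\int FP\div u,\qquad \frac d{dt}\|P\|^2=-\frac{2\gamma-1}\kappa\int P^2(P+F).
\]
The second identity provides damping, as in \cite{hlx}. We find
\[
\mathcal Y'+c(W+\|P\|_3^3)\le C\big(\mathcal I+X^{1/2}\|P\|_3W^{1/2}+X^{3/4}W^{3/4}\big).
\]
By Young's inequality, $\mathcal Y'+cW\le CX^3$. With \eqref{cons} and \eqref{v2}, it follows that
\[
(t\mathcal Y)'+ctW\le CY+C\eta t^{-1/2}+C\eta^{2/3}tW .
\]
The last term is absorbed. Integrating from $1$ to $t$ and using \eqref{upto1} and \eqref{v1} gives $tX\le C\eta\sqrt t$.
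\end{proof}

Now let $\rho_\infty=1$. In this case $u\in L^2$, because the energy is finite. As in \cite{dan}, low and high frequencies are treated separately. Put $m=\rho u$, $m_l=Sm$ and $m_h=m-m_l$.

\begin{lemma}\label{low}
If $\rho_\infty=1$, then $\|\na r\|^2+\|\na m_l\|^2+\|\partial_tm_l\|^2\le C\ve t^{-1/2}$ for $1\le t\le T$.
\end{lemma}

\begin{proof}
Let $h(y)=P(1+y)-P(1)-P'(1)y$. By Lemma \ref{spec}, on $(0,T]$,
\begin{equation}\label{ac}
\pi_t+\div m_l=0,\qquad\partial_tm_l+Lm_l+P'(1)\na\pi=\mathcal G,
\end{equation}
where $\mathcal G=S\mathcal G$ is defined, for $\phi=S\phi$, by
\[
\int\mathcal G\cdot\phi=\int\big((\rho-1)u\cdot L\phi+\rho u\otimes u:\na\phi+h(\rho-1)\div\phi+f\cdot\phi\big).
\]
Insert $\rho=1+\pi+b$, and integrate by parts in the terms that do not contain $b$. Those terms are bounded by
\[
C\|\na(\pi u)\|_{3/2}\|\na\phi\|_3+\big(\|\div(ru\otimes u)\|_{3/2}+\|\na h(\pi)\|_{3/2}+\|f\|_{3/2}\big)\|\phi\|_3 ,
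\]
and each $L^{3/2}$ norm here is at most $CX$. Since $|h(\rho-1)-h(\pi)|\le C|b|(|b|+|\pi|)+CP1_E$, the remaining terms are bounded by
\[
C\|b\|\big(\|u\|_6\|L\phi\|_3+\|u\|_6^2\|\na\phi\|_6+\|\pi\|_6\|\na\phi\|_3\big)+C\Theta\|\na\phi\|_\infty .
\]
By \eqref{sp2} we conclude that
\begin{equation}\label{G}
\Big|\int\mathcal G\cdot\phi\Big|\le CX\|\phi\|^{1/2}\|A^{1/2}\phi\|^{1/2},\qquad\|\mathcal G\|\le CX .
\end{equation}

Let $\mathcal T(t)$ be the solution operator of \eqref{ac} with $\mathcal G=0$, on the range of $S$. It acts on $(1-\Q)m_l$ as $e^{-\mu tA}$. The map $\na A^{-1/2}$ extends to an isometry of $L^2$ onto the range of $\Q$, so we may write $\Q m_l=\na A^{-1/2}d$. In the spectral representation of $A^{1/2}$, with variable $\zeta\in[0,1]$, the system becomes
\[
\pi_t=\zeta d,\qquad d_t=-P'(1)\zeta\pi-\kappa\zeta^2d .
\]
For a small fixed $\theta>0$, the form $P'(1)\pi^2+d^2+\theta\zeta\pi d$ is comparable to $\pi^2+d^2$, and its derivative is at most $-c\zeta^2(\pi^2+d^2)$. So $\mathcal T(t)$ commutes with $A$, and $\|A^{j/2}\mathcal T(t)\|_{L^2\to L^2}\le Ct^{-j/2}$ for $j=0,1,2$. By \eqref{G} and duality, $\|A^{1/2}\mathcal T(\tau)(0,\mathcal G)\|\le C\tau^{-3/4}X$.

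For $t\ge1$ choose $v$ as in Lemma \ref{short} with $\tau=t$, and write
\[
\rho_0u_0=r(0)v+\big(\rho_0(u_0-v)+b(0)v\big).
\]
The first term lies in $V$, and its gradient has $L^2$ norm at most $C\ve^{1/2}t^{-1/4}$. The second has $L^2$ norm at most $C\ve^{1/2}t^{1/4}$. By the definition of $K_\rho(t)$, the function $\rho_0-1$ has a splitting with the same bounds. Duhamel's formula gives
\[
\|A^{1/2}(\pi,m_l)(t)\|\le C\ve^{1/2}t^{-1/4}+C\delta\int_0^t(t-t')^{-3/4}t'^{-1/2}\,dt'\le C\ve^{1/2}t^{-1/4}.
\]
The bound for $\partial_tm_l$ follows from \eqref{ac} and \eqref{G}.
\end{proof}

\begin{lemma}\label{high}
If $\rho_\infty=1$, then $X(t)\le C\ve t^{-1/2}$ for $1\le t\le T$.
\end{lemma}

\begin{proof}
We use the relative energy (see \cite{fjn}) with respect to $r$ and $v=m_l/r$. Put $w=u-v$ and $\Lambda=\ve t^{-1/2}$. By Lemmas \ref{spec}, \ref{mag} and \ref{low},
\[
\|v\|_\infty+\|\na(r,v)\|_{L^2\cap L^3}+\|\dot r\|+\|\dot v\|+\|\M\|\le C\Lambda^{1/2}.
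\]
From $m_h=(1-S)(ru+bu)=rw+bu=\rho w+bv$ and \eqref{sp1}, we get
\begin{equation}\label{mh}
\|m_h\|+\|w\|\le C\|\na u\|,\qquad\|m_h\|\le C(\|\sqrt\rho w\|+\|b\|).
\end{equation}
Let $\cE_1=\int(\frac12\rho|w|^2+G(\rho|r))$. As $\rho\le\hat\rho$ and $|r-1|\le1/4$, we have $G(\rho|r)\simeq(P-P(r))b\simeq b^2$. Also $\rho\,\partial_\rho G-G=P-P(r)$ and $\partial_rG=-P'(r)b/r$. So \eqref{wu} gives
\[
\cE_1'+\fa(u,w)=-\int\big(\rho\dot v+\na P(r)\big)\cdot w-\int\M:\na w-\int(P-P(r))\div v-\int\frac{P'(r)}rb\,\dot r .
\]
By \eqref{mh},
\begin{equation}\label{h1}
\cE_1'+c\|\na u\|^2\le C\Lambda+C\Lambda^{1/2}\|b\|.
\end{equation}

To obtain damping for $b=(1-S)b$, let $\psi=\na A^{-1}b\in V$. Then $S\psi=0$, $\div\psi=-b$, $\curl\psi=0$, $\|\psi\|_{H^1}\le C\|b\|$ and $\psi_t=\Q m_h$. Since $\int m_h\cdot\psi=\int m\cdot\psi$,
\begin{align*}
\frac d{dt}\int m_h\cdot\psi&=\|\Q m_h\|^2+\int(\rho u\otimes u-\M):\na\psi+\kappa\int b\div u\\
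&\quad-\int(P-P(r))b-\int\na P(r)\cdot\psi .
\end{align*}
The convective term is at most $\|\div(ru\otimes u)\|_{3/2}\|\psi\|_3+\|b\|_6\|u\|_6^2\|\na\psi\|\le C\|\na u\|^2$. Therefore
\begin{equation}\label{h2}
\frac d{dt}\int m_h\cdot\psi+c\|b\|^2\le C\|\na u\|^2+C\Lambda .
\end{equation}
For a small fixed $\theta>0$, \eqref{mh} shows that
\[
\mathcal H:=\cE_1+\theta\int m_h\cdot\psi\simeq\|\sqrt\rho w\|^2+\|b\|^2\le C(\|\na u\|^2+\|b\|^2),
\]
and \eqref{h1}, \eqref{h2} give $\mathcal H'+c\mathcal H+c\|\na u\|^2\le C\Lambda$. By \eqref{upto1}, $\mathcal H(1)\le C\ve$. Hence
\[
\|b(t)\|^2+\int_{I_t\cap[1,T]}\|\na u\|^2\,dt'\le C\ve t^{-1/2}.
\]
With Lemmas \ref{mag}, \ref{short} and \ref{low}, this yields $\Pi(t)+\cX(t)\le C\ve t^{-1/2}$. The bound for $Y(t)$ follows from \eqref{sm1}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pr}]
By \eqref{upto1} and Lemmas \ref{vac} and \ref{high},
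\[
t^{1/2}Y+(1+t)^{1/2}\Pi\le C_1(\ve\delta)^{1/2},
\]
with $C_1\ge1$ independent of $\ve$, $\delta$ and $T$. We enlarge $C_1$ so that also $\Pi(0)\le C_1^2\ve$. Take $\delta=C_1^2\ve$, and take $\ve_0$ so small that $\delta^2\le\ve$ and $\delta$ is as small as required above. Together with Lemma \ref{dens}, this proves the proposition.
\end{proof}

\subsection{Time-dependent higher order estimates}

No new higher order estimate is needed. We use those of Chen--Huang--Shi in the following form.

\begin{lemma}[{\cite[Section 3.2 and Section 4]{chs}}]\label{cont}
Suppose that the solution of Lemma \ref{local} exists on $[0,T^*)$, with $T^*<\infty$, and that for some $t_0\in(0,T^*)$
\begin{equation}\label{crit}
\sup_{t_0\le t<T^*}\big(\|\rho\|_\infty+Y+\|\sqrt\rho\dot u\|+\|H_t\|+\|\na^2H\|\big)+\int_{t_0}^{T^*}\big(\|\na\dot u\|^2+\|\na H_t\|^2\big)dt<\infty .
\end{equation}
Then the solution extends beyond $T^*$ in the class \eqref{class}.
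\end{lemma}

In \cite{chs} this argument is written under the standing assumption of small energy. That assumption enters it only through the upper bound on $\rho$ and the first two estimates of Lemma 3.9 there. After moving the initial time to $t_0$, these are supplied by \eqref{crit} and the energy inequality. From them, a Beale--Kato--Majda inequality gives
\[
\frac d{dt}\log(e+\|\na\rho\|_6)\le C'(1+\|\na\dot u\|^2)\log(e+\|\na\rho\|_6),
\]
with $C'$ depending on the bounds just mentioned, and then $\na u\in L^1(t_0,T^*;L^\infty)$. Lemmas 3.10--3.12 of \cite{chs} are Gronwall estimates that use no smallness and give \eqref{class} up to $T^*$. The state at time $T^*$ is regular, and Lemma \ref{local} applies to it.

\section{Proofs of the main results}

\begin{proof}[Proof of Theorem \ref{th1}]
Take any $\ve>0$ with $\cN\le\ve\le\ve_0$, and let $T^*$ be the maximal existence time. The first two inequalities in \eqref{boot} hold for small $T$ by continuity. For the third, note that near $t=0$ the density is bounded and $\rho_t$ is bounded in $L^6$. Thus
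\[
\|(\rho-\bar\rho)_+\|_p\le\|\rho(t)-\rho_0\|_p=O(t^{6/p})=o(t^{3/(2p)}).
\]
By Proposition \ref{pr} and continuity, \eqref{boot} holds for all $T<T^*$. If $T^*$ were finite, \eqref{boot} and Lemma \ref{smooth} would give \eqref{crit}, and Lemma \ref{cont} would extend the solution. So $T^*=\infty$, and \eqref{decay} follows on letting $\ve\downarrow\cN$.

Next we sum \eqref{sm3} over the times $(3/4)^jt$, using \eqref{upto1} and the concavity of $K$. This gives
\begin{equation}\label{F1}
\int_0^t\|F\|_\infty\,dt'\le C\int_0^tK(\tau)^{1/2}\tau^{-5/4}d\tau+C\ve^{1/2}t^{1/4}\qquad(t\le1).
\end{equation}
Also, by \eqref{sm3} and \eqref{cons},
\begin{equation}\label{F2}
\int_{t_1}^{t_2}\|F\|_\infty\,dt\le C\ve^{1/2}t_1^{-1/4}(1+t_2-t_1)\qquad(1\le t_1\le t_2).
\end{equation}
We now argue as in Zlotnik's lemma (see \cite[Lemma 2.2]{chs}). Suppose that $\rho>\bar\rho$ at time $t_2$ on some trajectory, and let $t_1\ge0$ be the last earlier time at which $\rho=\bar\rho$ on it. By \eqref{ren}, \eqref{F1} and \eqref{F2},
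\[
\kappa\log\frac{\rho(t_2)}{\bar\rho}\le-\big(P(\bar\rho)-P_\infty-C\ve^{1/2}\big)(t_2-t_1)+C(\cD+\ve^{1/2}).
\]
After decreasing $\ve_0$, this gives \eqref{rhobound}.

For $t\ge1$ the density is bounded and $\Pi\to0$. Hence $\rho-\rho_\infty\to0$ in $L^6$ if $\rho_\infty=1$, and in $L^{2\gamma}$ if $\rho_\infty=0$. The energy bounds $\rho-\rho_\infty$ in $L^2$ and in $L^\gamma$, respectively. Interpolation and $\int\rho^{1/2}|u|^4\le\|\sqrt\rho u\|\|u\|_6^3$ give \eqref{limit}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
For $g\in L^2$ and $g_\tau=1_{[0,1/\tau]}(A)g$, the spectral theorem gives
\[
\|g-g_\tau\|^2+\tau\|\na g_\tau\|^2\le C\sqrt\tau\|A^{1/4}g\|^2 .
\]
If $\rho_\infty=0$, then $\tau^{-1/2}K_\rho(\tau)\le\int P_0^{3/2}\le CC_0^{1/2}\|P_0\|$. If $\rho_\infty>0$, then $K_\rho\le\|\rho_0-\rho_\infty\|^2\le CC_0$. Together with \eqref{leray}, these bounds make $\cN$ small in both cases, and $\cD$ small in case (ii). The last assertion follows from \eqref{rhobound}.
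\end{proof}

\begin{proof}[Proof of Theorem \ref{th3}]
We superpose weak compressions at many scales around one point. Fix $x_0\in\Omega$ and $\chi\in C_c^\infty(B_1)$ with $\chi=1$ on $B_{1/2}$. For large $N$ put
\[
\alpha=N^{-2/3},\qquad\varphi_0=\alpha\sum_{j=N+1}^{2N}\chi(2^j(x-x_0)),\qquad u_0=\na\varphi_0 .
\]
The terms of $u_0$ are supported in non-overlapping annuli, so
\[
K(\tau)\le C\alpha^2\sum_{j=N+1}^{2N}\min\{2^{-j},2^j\tau\}\le C\alpha^2\min\{\sqrt\tau,4^N\tau\}.
\]
Thus $\|u_0\|^2\le C\alpha^22^{-N}$ and $\|u_0\|^2_{\dot H^{1/2}}\simeq\int_0^\infty K(\tau)\tau^{-3/2}d\tau\le CN\alpha^2\to0$. Theorem \ref{th1} and its proof apply with $\ve=C\alpha^2$, and $H\equiv0$. Suppose that, along a subsequence, $\rho$ is bounded on $\Omega\times[0,1]$ uniformly in $N$. From now on constants may depend on this bound. Let $t_0=16^{-N}$ and $t_1=4^{-N}\le\alpha$.

\emph{Step 1: comparison with the linear flow.} Let $\varphi=e^{-\kappa tA}\varphi_0$ and $v=\na\varphi$. Then $v_t+Lv=0$ and $\varphi_t=\kappa\div v$. By \eqref{sp1} and the bound on $K$,
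\begin{equation}\label{lin}
\|\na^kv\|\le C_k\alpha t^{1/4-k/2}\qquad(k\ge1,\ t\le1).
\end{equation}
By \eqref{ren} and \eqref{decay}, $\|\rho-1\|+\|P-P_\infty\|\le C\int_0^t\|\na u\|\,dt'\le C\alpha t^{3/4}$. For $w=u-v$ and $t\le t_1$ we have
\begin{align*}
\frac12\frac d{dt}\|\sqrt\rho w\|^2+\fa(w,w)&=-\int\big((\rho-1)v_t+\rho u\cdot\na v\big)\cdot w+\int(P-P_\infty)\div w\\
&\le C\alpha^2t^{-1/4}\|\na w\|+C\alpha^2t^{-3/4}\|\sqrt\rho w\|,
\end{align*}
because $\|v_t\|_3\le C\alpha t^{-1}$ and $\|\na v\|_3\le C\alpha t^{-1/2}$. Since $w(0)=0$, this gives $\int_0^t\|\na w\|^2\le C\alpha^4\sqrt t$. By \eqref{sm2} and \eqref{lin}, the function $g=F-\varphi_t=\kappa\div w-(P-P_\infty)$ therefore satisfies
\[
\int_{I'_t}\|g\|^2\le C\alpha^4t^{1/2},\qquad\int_{I'_t}\|\na g\|_4^2\le C\alpha^2t^{-5/4}.
\]
The last inequality of \eqref{gn} gives $\int_{I_t'}\|g\|_\infty\le C\alpha^{8/7}$ for $t\le t_1$.

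\emph{Step 2: the trajectory $x(t)$ starting at $x_0$.} By \eqref{gn}, \eqref{sm1} and \eqref{sm2}, $\int_{I_t'}\|u\|_\infty\le C\alpha^{2/3}\sqrt t$. Hence $|x(t)-x_0|\le C\alpha^{2/3}\sqrt t$. Since $\|\na\varphi_t\|_\infty\le C\alpha t^{-3/2}$,
\[
\int_{I_t'}|F(x(t'),t')-\varphi_t(x_0,t')|\,dt'\le C\alpha^{8/7}\qquad(t\le t_1).
\]
At most $CN$ such intervals cover $[t_0,t_1]$. The contribution of $[0,t_0]$ is at most $C\alpha$, by \eqref{F1} and the bound $\|\varphi_t\|_\infty\le\kappa\|\Delta\varphi_0\|_\infty\le C\alpha16^N$. Also $\|\varphi(t_1)\|_\infty\le C\|v(t_1)\|^{1/2}\|\na v(t_1)\|^{1/2}\le C\alpha$. So \eqref{ren} yields
\[
\kappa\log\rho(x(t_1),t_1)=\varphi_0(x_0)+O(\alpha+N\alpha^{8/7})=N^{1/3}(1+o(1)).
\]
This contradicts the assumed bound.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th2}]
Fix $\eta\in(0,1/4)$ so small that $d=P_\infty-P(2\eta)-\eta>0$. By \eqref{F2} there is $t_0\ge1$ such that
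\[
\int_{t_1}^{t_2}\|F\|_\infty\,dt\le\eta(t_2-t_1)+\frac\kappa2\qquad(t_0\le t_1\le t_2).
\]
If $\rho\le2\eta$ on a trajectory during $[t_1,t_2]$, then along it
\begin{equation}\label{jac}
\int_{t_1}^{t_2}\div u\,dt\le-\frac d\kappa(t_2-t_1)+\frac12 .
\end{equation}
In particular $\rho(t_2)\ge e^{-1/2}\rho(t_1)$ on that trajectory. It follows that a particle with $\rho\le\eta$ at time $t\ge t_0$ has $\rho<2\eta$ throughout $[t_0,t]$. By \eqref{jac} and Liouville's formula,
\[
|\{\rho(t)\le\eta\}|\le e^{1/2}e^{-d(t-t_0)/\kappa}\,|\{\rho(t_0)\le2\eta\}|,
\]
and the last measure is finite because $\rho(t_0)-1\in L^2$.

Vacuum is transported, so $\rho(\cdot,t)$ vanishes at some point $x(t)\in\bar\Omega$. Since $|B_R(x(t))\cap\Omega|\ge cR^3$, there is a point with $\rho>\eta$ within distance $C'e^{-dt/(3\kappa)}$ of $x(t)$, where $C'$ is independent of $t$. For large $t$, Morrey's inequality gives
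\[
\eta\le C'\exp\Big(-\frac{d}\kappa\Big(\frac13-\frac1s\Big)t\Big)\|\na\rho(t)\|_s .
\]
Let $t\to\infty$ and then $\eta\to0$.
\end{proof}

\end{document}
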